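\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\title{On aperiodic expansions in Salem bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt conjectured that Salem numbers behave like Pisot numbers with respect to the periodicity of greedy expansions. We study this problem for all algorithms that choose each digit by comparing the remainder and its real Galois conjugates with finitely many constants. This class contains the greedy algorithms of real bases and of alternate bases over $\Q(\beta)$. We prove that for every Salem number $\beta$ and every rational $x\in[0,1)$, some algorithm of this class, with integer digits, produces an aperiodic expansion of $x$. Consequently, the periodicity of all these algorithms on the rationals characterizes Pisot numbers. The aperiodic orbit is forced by a parity argument applied to two involutions, which we obtain by cutting and pasting flat tori. Our algorithms do use the second real conjugate, and the conjecture for the greedy algorithm itself remains open. We also show that an alternate base with product $\beta$ can be refined into a Parry alternate base if and only if $\beta$ is a Perron number and the entries of the base lie in $\Q(\beta)$. In particular, the products of Parry alternate bases are exactly the Perron numbers.
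\end{abstract}

\maketitle

\section{Introduction}

The greedy expansion of $x\in[0,1)$ in a real base $\beta>1$, due to Rényi~\cite{Renyi}, records the digits $\floor{\beta r}$ along the orbit of $x$ under the map $r\mapsto\beta r-\floor{\beta r}$. Whether this expansion is ultimately periodic depends on the arithmetic of $\beta$. An algebraic integer $\beta>1$ is a \emph{Perron number} if its other conjugates have modulus less than $\beta$, a \emph{Pisot number} if they have modulus less than $1$, and a \emph{Salem number} if the largest of their moduli equals $1$. Bertrand~\cite{Bertrand} and Schmidt~\cite{Schmidt} proved that in a Pisot base, every element of $\Q(\beta)\cap[0,1)$ has an ultimately periodic expansion. Conversely, if every rational in $[0,1)$ has an ultimately periodic expansion, then $\beta$ is a Pisot or a Salem number~\cite[Theorem 2.4]{Schmidt}. Schmidt conjectured that the first statement extends to Salem numbers.

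The same gap between a sufficient and a necessary condition appears for abstract numeration systems~\cite{RS} and for alternate bases. An \emph{alternate base}~\cite{CC} is a tuple $\B=(\beta_0,\ldots,\beta_{p-1})$ of reals greater than $1$, extended periodically. Its greedy algorithm applies the maps $r\mapsto\beta_nr-\floor{\beta_nr}$ in turn, and its \emph{product} is $\beta=\beta_0\cdots\beta_{p-1}$. The \emph{quasi-greedy expansion of $1$} of index $i$ is the sequence of digits $\ceil{\beta_nt_n}-1$, $n\ge i$, where
\begin{equation}\label{eq:quasi}
 t_i=1\quad\text{and}\quad t_{n+1}=\beta_nt_n-(\ceil{\beta_nt_n}-1)\in(0,1].
\end{equation}
The base $\B$ is \emph{Parry} if these $p$ sequences are ultimately periodic. For $p=1$, one speaks of Parry numbers. Charlier, Cisternino and Kreczman~\cite{CCK} extended Schmidt's theorems to alternate bases. For a base with Salem product $\beta$ and entries in $\Q(\beta)$, they asked whether all elements of $\Q(\beta)\cap[0,1)$ have ultimately periodic expansions, and whether the base is Parry.

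The known theorems on the Salem case assert periodicity. Salem numbers of degree $4$ are Parry numbers~\cite{Boyd89}, and so is a positive proportion of the powers of any Salem number~\cite{AH}. If the digits may be chosen freely in a large enough alphabet, then every element of $\Q(\beta)$ has an ultimately periodic representation~\cite{Vavra}. In the other direction, Boyd~\cite{Boyd96} modelled the non-real conjugates of the remainders by a random walk, which suggests that aperiodic expansions occur from degree $8$ on; see also~\cite{Thurston}. Akiyama and Hichri~\cite{AH} identify the lack of any method for proving aperiodicity in a Salem base as the main obstacle. Indeed, no other conjugate of $\beta$ is expanding, so there is no evident reason for an orbit to escape.

The purpose of this paper is to give such a method, for a class of algorithms that is larger than the class of greedy ones. Let $\beta>1$ be an algebraic number. A \emph{comparison rule} in base $\beta$ consists of a bounded interval $\Omega\supseteq[0,1)$ and a map $\eta\colon\Omega\cap\Q(\beta)\to\Q(\beta)$ with the following two properties.
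\begin{itemize}
\item We have $\beta r-\eta(r)\in\Omega$ for all $r\in\Omega\cap\Q(\beta)$.
\item There is a finite set $C\subset\Q(\beta)$ such that $\eta(r)$ only depends on which of the inequalities $\psi(r)\ge\psi(c)$ hold, where $c\in C$ and $\psi$ is a real embedding of $\Q(\beta)$.
\end{itemize}
Thus $\eta$ takes finitely many values, called \emph{digits}. Setting $r_0=x$ and $r_{n+1}=\beta r_n-\eta(r_n)$, we obtain
\[
 x=\sum_{n=0}^\infty\frac{\eta(r_n)}{\beta^{n+1}},
\]
and we call $(\eta(r_n))_{n\ge0}$ the \emph{expansion} of $x$. It is ultimately periodic if and only if the remainders $r_n$ take finitely many values. Otherwise, we call it \emph{aperiodic}.

The greedy algorithm $\eta(r)=\floor{\beta r}$ is a comparison rule. More generally, let $\B$ have product $\beta$ and entries in $\Q(\beta)$. Then $p$ consecutive steps of its greedy algorithm form a comparison rule on $[0,1)$, the \emph{greedy rule} of $\B$, and grouping the digits in this way does not affect periodicity~\cite[Section 2.1]{CCK}. Our main result is the following.

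\begin{theorem}\label{thm:main}
Let $\beta$ be a Salem number.
\begin{enumerate}
\item For every $x\in\Q(\beta)\cap[0,1)$, there is a comparison rule in base $\beta$ with integer digits for which the expansion of $x$ is aperiodic.
\item Let $\B$ be an alternate base with product $\beta$ and entries in $\Q(\beta)$, and let $U\subset[0,1)$ be a non-empty open interval. There is a comparison rule on $[0,1)$ that agrees with the greedy rule of $\B$ outside $U$ and for which some element of $\Q(\beta)\cap U$ has an aperiodic expansion.
\end{enumerate}
\end{theorem}

For comparison rules, this closes the gap in Schmidt's theorems.

\begin{corollary}\label{cor:pisot}
For an algebraic number $\beta>1$, the following assertions are equivalent.
\begin{enumerate}
\item The number $\beta$ is a Pisot number.
\item For every comparison rule in base $\beta$, all elements of $\Q(\beta)\cap[0,1)$ have ultimately periodic expansions.
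\item For every comparison rule in base $\beta$ with integer digits, all rationals in $[0,1)$ have ultimately periodic expansions.
\end{enumerate}
\end{corollary}

If $\beta$ is a Salem number, then $\Q(\beta)$ has exactly two real embeddings: the identity, and the automorphism $x\mapsto x'$ with $\beta'=1/\beta$. Comparison rules are then described by maps of the plane. By a \emph{box} we mean a non-empty set $[a,b)\times[c,e)$ with $a,b,c,e\in\Q(\beta)$. Theorem~\ref{thm:main} will be deduced from the existence of a generalized baker's transformation with an infinite algebraic orbit.

\begin{theorem}\label{thm:baker}
Let $\beta$ be a Salem number. There exist disjoint boxes $R_1,\ldots,R_k$, with union $W$, and numbers $\alpha_1,\ldots,\alpha_k\in\Z[\beta]$ such that the formula
\[
 T(x,y)=\left(\beta x-\alpha_i,\ \beta^{-1}y-\alpha_i'\right)\quad\text{for }(x,y)\in R_i
\]
defines a bijection of $W$, and some point $(w,w')\in W$ with $w\in\Z[\beta]$ has an infinite forward orbit.
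\end{theorem}

These results include degree $4$, where Boyd's random walk is planar and hence recurrent. The reason for aperiodicity is not probabilistic. Up to signs and finitely many points, $T$ acts on $\Z[\beta]$ as a product of two involutions having an odd total number of fixed points, and this is impossible if all orbits are finite. Our rules inspect $r'$ as well as $r$, whereas greedy rules only inspect $r$. We therefore settle neither Schmidt's conjecture nor the two questions of~\cite{CCK}. We do show that, in every degree, a proof of periodicity cannot apply to all comparison rules, as the proof for Pisot numbers does.

Counting fixed points of involutions modulo $2$ is a classical device, see for instance~\cite{Zagier}. The link between such fixed points and periodic orbits is standard for reversible maps~\cite{LR}, and Akiyama and Peth\H o~\cite{AP} used it to produce periodic orbits of discretized rotations. The alternating form with which we compare tori is modelled on the $J$-invariant of Kenyon and Smillie~\cite{KS}. The new point is the construction of involutions that reverse multiplication by $\beta$ and have only finitely many fixed points, with prescribed parity.

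Our last theorem concerns the greedy algorithm itself. Parry alternate bases are those that define sofic shifts~\cite{CC}, and they underlie all positional numeration systems with a regular language~\cite{CK}. The entries of a Parry alternate base lie in $\Q(\beta)$~\cite{CCMP1} and its product $\beta$ is a Perron number~\cite{CCMP2}. Conversely, entries in $\Q(\beta)$ and a Pisot product are sufficient~\cite{CCMP1,CCK}. We show that the necessary conditions are sufficient up to refinement. Here a \emph{refinement} of $\B$ is obtained by replacing each $\beta_i$ with a finite list of reals greater than $1$ whose product is $\beta_i$.

\begin{theorem}\label{thm:perron}
An alternate base with product $\beta$ has a Parry refinement if and only if $\beta$ is a Perron number and all entries of the base lie in $\Q(\beta)$. In particular, the products of Parry alternate bases are exactly the Perron numbers.
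\end{theorem}

Thus the second question of~\cite{CCK} has a positive answer after refinement. The case $p=1$ is quite different. The other conjugates of a Parry number are bounded in modulus by the golden ratio~\cite{Solomyak}, and no algebraic description of Parry numbers is known~\cite{HH}.

Section~\ref{sec:prep} sets up the cut-and-paste arguments and the involutions. Theorem~\ref{thm:baker} is proved in Section~\ref{sec:baker}, Theorem~\ref{thm:main} and Corollary~\ref{cor:pisot} in Section~\ref{sec:main}, and Theorem~\ref{thm:perron} in Section~\ref{sec:perron}. In Section~\ref{sec:rot}, the parity argument gives an explicit unbounded orbit for a discretization of any rotation with irrational trace. We end with open questions in Section~\ref{sec:open}.

\section{Preparatory results}\label{sec:prep}

In Sections~\ref{sec:prep} and~\ref{sec:baker}, we fix a Salem number $\beta$ of degree $d$. Its minimal polynomial is reciprocal, so $\beta$ is a unit and $d\ge4$ is even. We set
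\[
 L=\Z[\beta],\qquad \kappa=\beta+\beta^{-1},\qquad K=\Q(\kappa).
\]
The field $K$ is fixed by $x\mapsto x'$ and is totally real of degree $g=d/2\ge2$. The maps
\[
 \sigma_0(v)=v'\quad\text{and}\quad\sigma_1(v)=\beta v'
\]
are additive involutions of $L$, and $\sigma_1\sigma_0(v)=\beta v$.

We identify $v\in\Q(\beta)$ with the point $(v,v')\in\R^2$. Signs and inequalities always refer to the first coordinate. We will use the following two facts.
\begin{itemize}
\item[(L1)] A horizontal or vertical line contains at most one point of $L$.
\item[(L2)] The group $L$ is dense in $\R^2$.
\end{itemize}
The first is clear. For the second, $\Z[\kappa]$ is dense in $\R$ since $\kappa$ is irrational. Hence the closure of $L\supseteq\Z[\kappa]+\beta\Z[\kappa]$ contains $\R(1,1)+\R(\beta,\beta^{-1})=\R^2$.

\subsection{Cutting and pasting}

A \emph{region} is a finite union of boxes. Two regions are \emph{equivalent} if the first can be partitioned into finitely many boxes which, after translating each of them by an element of $L$, partition the second. We write $[A]$ for the class of $A$. The classes form a commutative monoid, in which $[A]+[B]$ is the class of a disjoint union of $L$-translates of $A$ and $B$.

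Let $H$ be the additive group generated by the indicator functions of boxes, modulo the subgroup generated by the functions $\one_R-\one_{R+\ell}$, where $R$ is a box and $\ell\in L$.

\begin{lemma}\label{lem:cancel}
If $A$ and $B$ are non-empty regions with $\one_A=\one_B$ in $H$, then $n[A]=n[B]$ for some integer $n\ge1$.
\end{lemma}

\begin{proof}
By assumption, there is an equality of functions
\[
 \one_A+\sum_i\one_{R_i+\ell_i}=\one_B+\sum_i\one_{R_i}
\]
with finitely many boxes $R_i$ and $\ell_i\in L$. Cut all the sets involved along the lines that carry their sides. The two sides of the equality then consist of the same boxes with the same multiplicities. Therefore $[A]+c=[B]+c$, where $c=\sum_i[R_i]$. We may assume that there is at least one box $R_i$.

By (L2), every small enough box has an $L$-translate inside $A$ and one inside $B$. Cut the $R_i$ into a total of $m$ such boxes. Placing these in separate copies of $A$ or $B$, we get classes $a,b$ with $m[A]=c+a$ and $m[B]=c+b$. Applying $[A]+c=[B]+c$ repeatedly gives $m[A]+c=m[B]+c$. Hence
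\[
 2m[A]=m[A]+c+a=m[B]+c+a=m[B]+m[A].
\]
By symmetry, the right-hand side also equals $2m[B]$.
\end{proof}

\subsection{Tori}

Call a pair $(a,b)\in L^2$ \emph{admissible} if $a,a',b'>0$ and $b<0$. For such a pair, define the region
\[
 F(a,b)=\big([0,a)\times[-b',0)\big)\cup\big([b,0)\times[-a',0)\big).
\]

\begin{lemma}\label{lem:domain}
If $(a,b)$ is admissible, then $\Lambda=\Z a+\Z b$ is a lattice in $\R^2$ and the translates of $F(a,b)$ by $\Lambda$ partition $\R^2$.
\end{lemma}

\begin{proof}
The determinant $ab'-a'b$ is positive and equals the area of $F=F(a,b)$. So $\Lambda$ is a lattice, and the $\Lambda$-periodic function $\varphi=\sum_{\lambda\in\Lambda}\one_{F+\lambda}$ has mean value $1$.

The lower sides of $F$ are $[0,a)\times\{-b'\}$ and $[b,0)\times\{-a'\}$. Their translates by $b$ and by $a$ respectively are $[b,a+b)\times\{0\}$ and $[a+b,a)\times\{0\}$, which partition the upper side of $F$. The jumps of the summands along any vertical line therefore cancel, and $\varphi$ only depends on the first coordinate. As a function of this coordinate, it is right-continuous and has periods $a$ and $b$. The ratio $a/b$ is irrational since $a/b<0<a'/b'$. Thus $\varphi$ is constant, and $\varphi=1$.
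\end{proof}

\begin{lemma}\label{lem:form}
There is a bi-additive map $\tau\colon L\times L\to H$ such that $\tau(a,a)=0$ for all $a$, and $\tau(a,b)=\one_{F(a,b)}$ for all admissible pairs $(a,b)$.
\end{lemma}

\begin{proof}
For $s,t\in\Q(\beta)$, set $\chi_{s,t}=\one_{[s,\infty)}-\one_{[t,\infty)}$. For $a,b\in L$, let $\rho(a,b)\in H$ be the class of the function $\chi_{0,a}(x)\chi_{-b',0}(y)$, and put $\tau(a,b)=\rho(a,b)-\rho(b,a)$. Only the bi-additivity needs a proof.

The elements $\rho(a+b,c)-\rho(b,c)$ and $\rho(a,b+c)-\rho(a,b)$ are represented by
\[
 \chi_{b,a+b}(x)\chi_{-c',0}(y)\quad\text{and}\quad\chi_{0,a}(x)\chi_{-b'-c',-b'}(y).
\]
The first function is the translate of the second by $(b,b')$. Hence
\[
 E(a,b,c):=\rho(a+b,c)-\rho(b,c)-\rho(a,b+c)+\rho(a,b)=0
\]
in $H$. Expanding, we find
\[
 \tau(a+b,c)-\tau(a,c)-\tau(b,c)=E(a,b,c)-E(a,c,b)+E(c,a,b)=0.
\]
Additivity in the second variable follows from $\tau(b,a)=-\tau(a,b)$.
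\end{proof}

For $i\in\{0,1\}$, a \emph{$\sigma_i$-torus} is an $L$-translate of a region $F(a,b)$, where $(a,b)$ is admissible and $\Z a+\Z b$ is invariant under $\sigma_i$. Put $\delta=\beta^{-1}-\beta$. For every positive $e\in\Z[\kappa]$, the pairs $(e,\delta e)$ and $(e,(1-\beta)e)$ are admissible. The region $F(e,\delta e)$ is a $\sigma_0$-torus because $e'=e$ and $\delta'=-\delta$. The region $F(e,(1-\beta)e)$ is a $\sigma_1$-torus because $\sigma_1$ exchanges $e$ and $\beta e$.

\begin{proposition}\label{prop:scissors}
There are equivalent regions $A_0$ and $A_1$ such that each $A_i$ is a finite disjoint union of $\sigma_i$-tori, and one of the tori of $A_1$ is a translate of $F(1,1-\beta)$.
\end{proposition}

\begin{proof}
Let $\Tr$ be the trace from $K$ to $\Q$. The form $\Tr(uv)$ is positive definite, so $K$ has an orthogonal $\Q$-basis $e_1=1,e_2,\ldots,e_g$. After rescaling, the $e_i$ are positive elements of $\Z[\kappa]$. Let $M=\prod_i\Tr(e_i^2)$ and $m_i=M/\Tr(e_i^2)$. These are positive integers, and
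\[
 M\kappa e_i=\sum_{j=1}^g m_j\Tr(\kappa e_ie_j)\,e_j.
\]
Set $n_i=Mm_i$. Since $\tau$ is alternating and the integer coefficients below are symmetric in $i$ and $j$,
\[
 \sum_{i=1}^g n_i\,\tau(e_i,\kappa e_i)=\sum_{i,j=1}^g m_im_j\Tr(\kappa e_ie_j)\,\tau(e_i,e_j)=0.
\]
As $\delta=2(1-\beta)+\kappa-2$, it follows that
\[
 \sum_{i=1}^g n_i\,\tau(e_i,\delta e_i)=\sum_{i=1}^g 2n_i\,\tau(e_i,(1-\beta)e_i).
\]
By Lemma~\ref{lem:form}, the left-hand side is represented by a disjoint union of $\sigma_0$-tori. The right-hand side is represented by a disjoint union of $\sigma_1$-tori that includes $F(1,1-\beta)$. By Lemma~\ref{lem:cancel}, these two regions become equivalent when each is replaced by a suitable number of disjoint copies of itself.
\end{proof}

\subsection{Involutions}

A \emph{grid} is a finite union of horizontal and vertical lines with coordinates in $\Q(\beta)$, and its \emph{cells} are the connected components of its complement. A function on a set $X\subseteq L$ is a \emph{step function} if, for some grid, it is constant on the part of $X$ in each cell. By (L1), a grid contains finitely many points of $L$, so a step function takes finitely many values.

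Let $\sigma$ be one of the maps $v\mapsto\beta^nv$ or $v\mapsto\beta^nv'$, with $n\in\Z$. A map $f\colon X\to L$ has \emph{type $\sigma$} if
\[
 f(v)=\varepsilon(v)\sigma(v)+u(v)
\]
for step functions $\varepsilon\colon X\to\{\pm1\}$ and $u\colon X\to L$. Each of the finitely many maps $\pm\sigma+u$ involved extends to an affine bijection of $\R^2$ under which the preimage of a grid is a grid. Hence $h\circ f$ is a step function whenever $h$ is one. In particular, composing maps composes their types. Note also that if $A$ and $B$ are equivalent regions, then there is a bijection $A\cap L\to B\cap L$ which has type $\id$, as does its inverse.

The reflection induced by $\sigma_i$ on a $\sigma_i$-torus fixes infinitely many points of $L$. The next lemma removes all but finitely many of them by composing with a central symmetry where needed.

\begin{lemma}\label{lem:inv}
Let $\sigma\in\{\sigma_0,\sigma_1\}$, let $(a,b)$ be an admissible pair such that $\Lambda=\Z a+\Z b$ is invariant under $\sigma$, and let $\ell\in L$ satisfy $\sigma(\ell)=\ell$. Then $X=F(a,b)\cap L$ has an involution $I$ of type $\sigma$ whose set of fixed points is the finite set
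\[
 \{v\in X: 2v\equiv\ell\ \text{ and }\ \sigma(v)\equiv v\pmod\Lambda\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:domain}, $X$ is a set of representatives of $L/\Lambda$. The maps $\sigma$ and $v\mapsto\ell-v$ induce commuting involutions of $L/\Lambda$, which we regard as involutions $\iota$ and $j$ of $X$. A bounded subset of $\R^2$ meets finitely many $\Lambda$-translates of $F(a,b)$. Hence $\iota(v)-\sigma(v)$ and $j(v)+v$ are step functions.

Let $s(v)\in\{-1,0,1\}$ be the sign of the real number $v-j(v)=2v-(j(v)+v)$. Then $s$ is a step function, $s(jv)=-s(v)$, and $s(v)=0$ if and only if $jv=v$. Define
\[
 I(v)=\begin{cases}\iota v,&\text{if }s(\iota v)=-s(v),\\ j\iota v,&\text{otherwise.}\end{cases}
\]
This map has type $\sigma$. If $jv=v$, then $j\iota v=\iota v$, so $I$ coincides with the involution $\iota$ on $\Fix(j)$. If $jv\ne v$, then each of the pairs $\{v,jv\}$ and $\{\iota v,j\iota v\}$ has one element of each sign. The map $I$ sends each of these pairs to the other and reverses signs. Thus $I(I(v))=v$ and $I(v)\ne v$, even when the two pairs coincide.

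We conclude that $I$ is an involution with $\Fix(I)=\Fix(j)\cap\Fix(\iota)$. This set is finite because the finitely generated abelian group $L/\Lambda$ has finite $2$-torsion.
\end{proof}

Finally, we record the parity principle.

\begin{lemma}\label{lem:parity}
Let $I_0$ and $I_1$ be involutions of a set $X$, each with finitely many fixed points. If $|\Fix(I_0)|+|\Fix(I_1)|$ is odd, then there is $v\in X$ such that the points $(I_1I_0)^n(v)$, $n\ge0$, are pairwise distinct.
\end{lemma}

\begin{proof}
Let $G$ be the group generated by $I_0$ and $I_1$. For every finite $G$-orbit $O$, both $|O\cap\Fix(I_0)|$ and $|O\cap\Fix(I_1)|$ have the parity of $|O|$. Each finite orbit thus contributes an even number to the total, so some $G$-orbit is infinite. The subgroup generated by $I_1I_0$ has index at most $2$ in $G$, so it has an infinite orbit too. Any point of this orbit will do.
\end{proof}

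\section{Proof of Theorem~\ref{thm:baker}}\label{sec:baker}

\begin{proof}[Proof of Theorem~\ref{thm:baker}]
Let $A_0$ and $A_1$ be given by Proposition~\ref{prop:scissors}. After a translation by an integer, we may assume that $A_0$ lies in the half-plane $x>1$. Put $X=A_0\cap L$.

We first construct two involutions of $X$. Apply Lemma~\ref{lem:inv} with $\ell=0$ to each torus of $A_0$, conjugating by the translation that puts this torus in place. This gives an involution $I_0$ of $X$ of type $\sigma_0$ with finitely many fixed points. Do the same, with $\sigma_1$, on all the tori of $A_1$ except one translate of $F(1,1-\beta)$.

For this last torus, $\Lambda=\Z+\Z\beta$. Since $\beta$ is a unit, $\beta^{-1},1,\beta,\beta^2,\ldots,\beta^{d-2}$ is a basis of $L$. As $d\ge4$, the quotient $L/\Lambda$ is free abelian and has a basis containing the classes of $\beta^{-1}$ and $\beta^2$. Both
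\[
 \ell=0\quad\text{and}\quad\ell=\beta^{-1}+\beta^2
\]
are fixed by $\sigma_1$. With the first choice, the involution of Lemma~\ref{lem:inv} has exactly one fixed point. With the second choice it has none, because $\ell$ is not divisible by $2$ in $L/\Lambda$.

We thus have two involutions of $A_1\cap L$ of type $\sigma_1$ whose numbers of fixed points are finite and differ by one. Transport them to $X$ by the equivalence of $A_1$ and $A_0$. For one of them, which we call $I_1$, the number $|\Fix(I_0)|+|\Fix(I_1)|$ is odd. By Lemma~\ref{lem:parity}, the permutation $\Phi=I_1I_0$ of $X$ has an infinite orbit. It has type $\sigma_1\sigma_0$, that is,
\[
 \Phi(v)=\varepsilon(v)\beta v+u(v)
\]
for step functions $\varepsilon\colon X\to\{\pm1\}$ and $u\colon X\to L$.

Next, we remove the signs. The sets $X$ and $-X$ are disjoint. On their union $Y$, define
\[
 \Psi(v)=\varepsilon(v)\Phi(v)\quad\text{and}\quad\Psi(-v)=-\Psi(v)\qquad\text{for }v\in X.
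\]
The map $\Psi$ commutes with negation and induces $\Phi$ on $Y/\{\pm1\}$. Hence it is a permutation of $Y$ with an infinite orbit. Moreover, $\Psi(w)=\beta w-\alpha(w)$ for a step function $\alpha\colon Y\to L$.

It remains to extend $\Psi$ to a region. Let $W$ be the union of the boxes $[a,b)\times[c,e)$ forming $A_0$ and of the corresponding boxes $[-b,-a)\times[-e,-c)$. Choose a grid for $\alpha$ that contains the sides of all these boxes. The sets $W\cap L$ and $Y$ coincide off this grid, and the grid cuts $W$ into disjoint boxes $R_1,\ldots,R_k$. The function $\alpha$ takes a single value $\alpha_i$ on the points of $L$ interior to $R_i$. Define $T\colon W\to\R^2$ by the formula in the statement.

By (L1), only finitely many points of $L$ lie on the grid, and $T$ agrees with $\Psi$ at all other points of $W\cap L$. An infinite forward orbit of $\Psi$ eventually avoids these finitely many points. From then on, it is an infinite forward orbit of $T$ in $W\cap L$.

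To see that $T$ is a bijection of $W$, note that each $T(R_i)$ is a box, and consider
\[
 \varphi=\sum_{i=1}^k\one_{T(R_i)}-\one_W.
\]
Since $\beta$ is a unit, every preimage under $T$ of a point of $L$ is in $L$. As $\Psi$ is a permutation of $Y$, it follows that $\varphi$ vanishes at all but finitely many points of $L$. If $\varphi$ were non-zero, it would be non-zero on a whole box, which contains infinitely many points of $L$ by (L2). Thus $\varphi=0$, and the boxes $T(R_i)$ partition $W$.
\end{proof}

\begin{remark}
A quadratic Pisot unit of norm $1$ also has the conjugate $1/\beta$. In that case $L$ is discrete in $\R^2$ and equals $\Z+\Z\beta$, so the choice of $\ell$ cannot change the parity.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

To obtain integer digits and a prescribed starting point, we add to the orbit of Theorem~\ref{thm:baker} a carry that takes finitely many values. We arrange that the carry can be read off from the position of the remainder.

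\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of Theorem~\ref{thm:baker} and Section~\ref{sec:prep}, and we begin with the first item. Let $w_1,w_2,\ldots$ be an infinite forward orbit of $T$ in $W\cap L$. Put $w_0=0$ and $\alpha_0=-w_1$, and let $R_0$ be any box containing $0$. Set $i_0=0$, and for $n\ge1$ let $i_n\ge1$ be the index with $w_n\in R_{i_n}$. Then
\[
 w_{n+1}=\beta w_n-\alpha_{i_n}\quad\text{for all }n\ge0.
\]
Let $x\in\Q(\beta)\cap[0,1)$, say $x\in M^{-1}L$ with $M\ge1$ an integer. Multiplication by $\beta$ permutes the finite group $M^{-1}L/L$, so $(\beta^q-1)x\in L$ for some $q\ge1$. Put
\[
 \xi_n=\beta^{\,n\bmod q}x\quad\text{and}\quad\theta_n=\alpha_{i_n}+\beta\xi_n-\xi_{n+1}\in L.
\]
Number the elements of $\{0,\ldots,k\}\times\Z/q\Z$ by distinct positive integers, and let $c_n$ be the number of $(i_n,n\bmod q)$. For $n<0$, set $c_n=\theta_n=0$. Then $\theta_n$ is a function of $c_n$.

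Let $z^d+p_1z^{d-1}+\cdots+p_d$ be the minimal polynomial of $\beta$. Define $\omega_0=1$ and $\omega_{j+1}=\beta\omega_j+p_{j+1}$. Then $\omega_0,\ldots,\omega_{d-1}$ is a basis of $L$ and $\omega_d=0$. The additive map $D\colon L\to L$ given by $D\omega_j=\omega_{j+1}$ satisfies $D^d=0$ and $\beta v-Dv\in\Z$ for all $v\in L$. For $n\ge0$, set
\[
 h_n=\sum_{j=0}^{d-1}D^j\theta_{n-1-j}\quad\text{and}\quad s_n=\sum_{j=0}^{d-1}c_{n-1-j}\,\omega_j.
\]
These sequences take finitely many values. They satisfy $h_0=s_0=0$, $h_{n+1}=\theta_n+Dh_n$ and $s_{n+1}=c_n+Ds_n$. For an integer $N\ge1$ to be chosen, let
\[
 o_n=\xi_n+h_n+Ns_n\quad\text{and}\quad r_n=w_n+o_n.
\]
Then $r_0=x$, and
\begin{equation}\label{eq:digit}
 a_n:=\beta r_n-r_{n+1}=(\beta-D)(h_n+Ns_n)-Nc_n\in\Z.
\end{equation}
The $r_n$ take infinitely many values, since the $w_n$ do and the $o_n$ do not.

We now check that the $a_n$ are produced by a comparison rule. As the $\omega_j$ form a basis, $s_n$ determines $c_{n-1},\ldots,c_{n-d}$. Hence it determines whether $n=0$, as well as $n\bmod q$, $h_n$ and $o_n$. By~\eqref{eq:digit}, the pair $(s_n,i_n)$ determines $a_n$.

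The point $r_n$ lies in the box $Q_n=R_{i_n}+o_n$, and only finitely many boxes arise in this way. The sets $R_{i_n}+\xi_n+h_n$ lie in a bounded set that does not depend on $N$. We can therefore choose $N$ so large that $Q_n\cap Q_m=\emptyset$ whenever $s_n\ne s_m$. Suppose that $Q_n$ meets $Q_m$ with $n\ne m$. Then $s_n=s_m$, so $n,m\ge1$ and $o_n=o_m$. Since $R_1,\ldots,R_k$ are disjoint, $i_n=i_m$, and hence $a_n=a_m$.

We may thus define $\eta(r)=a_n$ if $(r,r')\in Q_n$ for some $n$, and $\eta(r)=\floor{\beta r}$ otherwise. The numbers $\beta r-\eta(r)$, for $r\in\Q(\beta)$, all lie in a bounded interval $\Omega\supseteq[0,1)$. Membership in a box is decided by four comparisons. So the restriction of $\eta$ to $\Omega$ is a comparison rule with integer digits. The remainders of $x$ are the $r_n$, and its expansion is aperiodic.

\medskip
For the second item, choose rationals $u>0$ and $v$ such that all points of $uW+v$ have their first coordinate in $U$. Define $\eta(r)=u\alpha_i+(\beta-1)v$ if $(r,r')\in uR_i+v$ with $1\le i\le k$, and use the greedy rule of $\B$ otherwise. For $w\in R_i\cap\Q(\beta)$, we have
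\[
 \beta(uw+v)-\eta(uw+v)=u\,T(w)+v\in uW+v.
\]
Hence $\eta$ is a comparison rule on $[0,1)$, and the expansion of $uw_1+v$ is aperiodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pisot}]
The implication $(1)\Rightarrow(2)$ is the classical argument of~\cite{Bertrand,Schmidt}. Choose an integer $M\ge1$ such that $x$ and all the digits lie in $M^{-1}\Z[\beta]$. Then all the remainders lie in this group, and they are bounded. For every complex embedding $\psi$ other than the identity, we have $|\psi(\beta)|<1$ and
\[
 |\psi(r_{n+1})|\le|\psi(\beta)|\,|\psi(r_n)|+\max_r|\psi(\eta(r))|,
\]
so the sequence $(\psi(r_n))_{n\ge0}$ is bounded too. A number field contains finitely many algebraic integers with all conjugates in a given bounded set. Thus the remainders take finitely many values.

The implication $(2)\Rightarrow(3)$ is immediate. Assume (3). Applied to the greedy rule, Schmidt's theorem~\cite[Theorem 2.4]{Schmidt} shows that $\beta$ is a Pisot or a Salem number. The second case is excluded by Theorem~\ref{thm:main}.
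\end{proof}

\section{Proof of Theorem~\ref{thm:perron}}\label{sec:perron}

The following lemma is the cone argument from Lind's realization of Perron numbers as spectral radii~\cite{Lind}.

\begin{lemma}\label{lem:lind}
Let $\beta$ be a Perron number and let $\Gamma\subset\Q(\beta)$ be a non-zero finitely generated $\Z[\beta]$-module. There is a finite set $S$ of positive elements of $\Gamma$ such that, for every positive $v\in\Gamma$ and all large enough $n$, the number $\beta^nv$ is a sum of elements of $S$, with repetitions allowed.
\end{lemma}

\begin{proof}
The group $\Gamma$ is a lattice in $\Q(\beta)\otimes\R=\R\times V$, where the first factor corresponds to the identity embedding. Multiplication by $\beta$ has spectral radius less than $\beta$ on $V$. Hence, for $v>0$, the direction of $\beta^nv$ tends to that of $(1,0)$.

Choose a basis of $\R\times V$ whose vectors have positive first coordinates and span a convex cone containing $(1,0)$ in its interior. These conditions are open and unaffected by positive scaling, so we may take the basis in $\Gamma$. Let $S$ be the set of non-zero points of $\Gamma$ in the closed parallelepiped spanned by this basis. Taking integer parts of coordinates shows that every point of $\Gamma$ in the cone is a sum of elements of $S$. For large $n$, the point $\beta^nv$ is in the cone.
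\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perron}]
Suppose that $\beta$ is a Perron number and that $\beta_0,\ldots,\beta_{p-1}\in\Q(\beta)$. Let $u_i=(\beta_0\cdots\beta_{i-1})^{-1}$ for $0\le i<p$, so that $u_0=1$. Let $\Gamma$ be the $\Z[\beta]$-module generated by the $u_i$, and let $S$ be given by Lemma~\ref{lem:lind}. Put
\[
 Z_0=\{\beta^nz: n\in\Z,\ z\in S\cup\{u_0,\ldots,u_{p-1}\}\}.
\]
The set $Z_0\cap[1,\beta]$ is finite, say $1=v_0<\cdots<v_r=\beta$. Each difference $v_{j+1}-v_j$ is positive and belongs to $\Gamma$ after multiplication by a power of $\beta$. For large $n$, we can therefore subdivide every interval $[v_j,v_{j+1}]$ into intervals whose lengths belong to $\beta^{-n}S$ and are less than $1$.

Let $Z$ be the set of all products of a power of $\beta$ with an endpoint of one of these small intervals. Then $Z\supseteq Z_0$. List $Z$ as a decreasing sequence $(z_m)_{m\in\Z}$ with $z_0=1$. There is $P\ge1$ with $z_{m+P}=z_m/\beta$ for all $m$. The ratios $\gamma_m=z_m/z_{m+1}$ form an alternate base of length $P$, which refines $\B$ because $Z$ contains the $u_i$.

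By construction, each gap $z_m-z_{m+1}$ belongs to $Z_0$ and is less than $z_{m+1}$. Hence
\[
 z_m=z_{m+1}+z_{f(m)}\quad\text{for some }f(m)\ge m+2.
\]
Run the algorithm~\eqref{eq:quasi} for the base $(\gamma_m)$, starting from $t_m=1$. The first digit is $1$ and $t_{m+1}=z_{f(m)}/z_{m+1}$. The next digits are $0$, with $t_j=z_{f(m)}/z_j$, until we reach $t_{f(m)}=1$. So the quasi-greedy expansion of index $m$ is the word $10^{f(m)-m-1}$ followed by the quasi-greedy expansion of index $f(m)$. These expansions only depend on the index modulo $P$, so they are all ultimately periodic. The refinement is Parry.

\medskip
Conversely, the entries of a Parry alternate base with product $\beta$ lie in $\Q(\beta)$ by~\cite{CCMP1}, hence so do the entries of any base that it refines. It remains to see that the product of a Parry alternate base $\B$ is a Perron number. This follows from~\cite{CCMP2}, and we recall the short argument.

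Consider pairs $(i,t)$ with $i\in\Z/p\Z$ and $t\in(0,1]$. From $(i,t)$, draw $\ceil{\beta_it}-1$ edges to $(i+1,1)$ and one edge to $(i+1,\beta_it-\ceil{\beta_it}+1)$. The second coordinates of the targets add up to $\beta_it$. Since $\B$ is Parry, the numbers $t_n$ in~\eqref{eq:quasi} take finitely many values, so finitely many pairs can be reached from $(0,1)$. Let $A$ be the matrix counting paths of length $p$ between the reachable pairs of the form $(0,t)$. The numbers $t$ form a positive eigenvector of $A$ with eigenvalue $\beta$.

As long as $\beta_it\le1$, the only edge from $(i,t)$ multiplies $t$ by $\beta_i$. Thus every pair leads to some $(j,1)$. There is always an edge from $(j,1)$ to $(j+1,1)$. Hence $A$ is irreducible and has a positive diagonal entry, so it is primitive. By the Perron--Frobenius theorem, $\beta$ is a Perron number.

The last assertion of the theorem follows by refining the base $(\beta)$ of length one.
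\end{proof}

\section{The case of discretized rotations}\label{sec:rot}

Expansions in Salem bases are closely related to discretized rotations~\cite{AH}. For $|\lambda|<2$, it is conjectured that every integer sequence with $0\le a_{n+1}+\lambda a_n+a_{n-1}<1$ is periodic~\cite{ABPS,AP}. The parity principle shows, without any cutting and pasting, that the analogous statement fails for a slightly coarser invertible rounding.

\begin{proposition}\label{prop:rot}
Let $\lambda\in(-2,2)$ be irrational and let $\mu=(2-\lambda)/4$. The integer sequence defined by $a_0=0$, $a_1=1$ and
\[
 a_{n+1}+a_{n-1}=2\big(\floor{\mu a_n}+\ceil{\mu a_n}-a_n+1\big)
\]
satisfies $0<a_{n+1}+\lambda a_n+a_{n-1}<4$ for all $n\ge1$, and it is unbounded.
\end{proposition}

\begin{proof}
Put $f(a)=\floor{\mu a}+\ceil{\mu a}$. The inequalities follow from $|f(a)-2\mu a|<1$. Consider the involutions of $\Z^2$ given by
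\[
 I_0(a,b)=(2b+1-a,\,b)\quad\text{and}\quad I_1(a,b)=(a,\,f(a)-b).
\]
The first has no fixed point. Since $\mu$ is irrational, $f(a)$ is odd for $a\ne0$, so the second only fixes the origin. Apply Lemma~\ref{lem:parity} to the orbit of the origin under the group generated by $I_0$ and $I_1$. As $I_1$ fixes the origin, this set is a single orbit of $I_1I_0$. Hence the points $(a_n,b_n)=(I_1I_0)^n(0,0)$ are pairwise distinct. They satisfy $a_{n+1}+a_n=2b_n+1$ and $b_n+b_{n-1}=f(a_n)$. Eliminating the $b_n$ shows that $(a_n)_{n\ge0}$ is the sequence of the statement. If it were bounded, then $(b_n)_{n\ge0}$ would be bounded too, a contradiction.
\end{proof}

\section{Open questions}\label{sec:open}

The main problem is to dispense with the second real embedding. Is there a Salem number $\beta$ and a comparison rule that only inspects $r$, for which some element of $\Q(\beta)$ has an aperiodic expansion? A counterexample to Schmidt's conjecture, or a negative answer to either question of~\cite{CCK}, would provide such a rule. Our construction does not, because the involutions exchange horizontal and vertical discontinuities.

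The alphabet in the first item of Theorem~\ref{thm:main} is large. We do not know whether the digits can be taken in $\{0,\ldots,\floor{\beta}\}$.

Finally, Theorem~\ref{thm:perron} associates with every Perron number $\beta$ the least length of a Parry alternate base with product $\beta$. This length is $1$ exactly for Parry numbers, so Schmidt's conjecture predicts that it is $1$ for every Salem number. Is it at least bounded on the set of Salem numbers?

\begin{thebibliography}{99}

\bibitem{ABPS} S.~Akiyama, H.~Brunotte, A.~Peth\H o and W.~Steiner. Periodicity of certain piecewise affine planar maps. \emph{Tsukuba J. Math.}, 32:197--251, 2008.

\bibitem{AH} S.~Akiyama and H.~Hichri. Periodic expansion of one by Salem numbers. arXiv:2206.06675.

\bibitem{AP} S.~Akiyama and A.~Peth\H o. Discretized rotation has infinitely many periodic orbits. \emph{Nonlinearity}, 26:871--880, 2013.

\bibitem{Bertrand} A.~Bertrand. Développements en base de Pisot et répartition modulo $1$. \emph{C. R. Acad. Sci. Paris Sér. A}, 285:419--421, 1977.

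\bibitem{Boyd89} D.~W. Boyd. Salem numbers of degree four have periodic expansions. In \emph{Théorie des nombres (Québec, 1987)}, pages 57--64. de Gruyter, 1989.

\bibitem{Boyd96} D.~W. Boyd. On the beta expansion for Salem numbers of degree $6$. \emph{Math. Comp.}, 65:861--875, 1996.

\bibitem{CC} É.~Charlier and C.~Cisternino. Expansions in Cantor real bases. \emph{Monatsh. Math.}, 195:585--610, 2021.

\bibitem{CCK} É.~Charlier, C.~Cisternino and S.~Kreczman. On periodic alternate base expansions. \emph{J. Number Theory}, 254:184--198, 2024.

\bibitem{CCMP1} É.~Charlier, C.~Cisternino, Z.~Masáková and E.~Pelantová. Spectrum, algebraicity and normalization in alternate bases. \emph{J. Number Theory}, 249:470--499, 2023.

\bibitem{CCMP2} É.~Charlier, C.~Cisternino, Z.~Masáková and E.~Pelantová. Substitutions and Cantor real numeration systems. arXiv:2312.13767.

\bibitem{CK} É.~Charlier and S.~Kreczman. Numeration systems without a dominant root and regularity. arXiv:2512.13180.

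\bibitem{HH} K.~G. Hare and H.~Hichri. The Parry order of Perron numbers. arXiv:2603.19554.

\bibitem{KS} R.~Kenyon and J.~Smillie. Billiards on rational-angled triangles. \emph{Comment. Math. Helv.}, 75:65--108, 2000.

\bibitem{LR} J.~S.~W. Lamb and J.~A.~G. Roberts. Time-reversal symmetry in dynamical systems: a survey. \emph{Phys. D}, 112:1--39, 1998.

\bibitem{Lind} D.~A. Lind. The entropies of topological Markov shifts and a related class of algebraic integers. \emph{Ergodic Theory Dynam. Systems}, 4:283--300, 1984.

\bibitem{Renyi} A.~Rényi. Representations for real numbers and their ergodic properties. \emph{Acta Math. Acad. Sci. Hungar.}, 8:477--493, 1957.

\bibitem{RS} M.~Rigo and W.~Steiner. Abstract $\beta$-expansions and ultimately periodic representations. \emph{J. Théor. Nombres Bordeaux}, 17:283--299, 2005.

\bibitem{Schmidt} K.~Schmidt. On periodic expansions of Pisot numbers and Salem numbers. \emph{Bull. London Math. Soc.}, 12:269--278, 1980.

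\bibitem{Solomyak} B.~Solomyak. Conjugates of beta-numbers and the zero-free domain for a class of analytic functions. \emph{Proc. London Math. Soc.}, 68:477--498, 1994.

\bibitem{Thurston} W.~P. Thurston. Entropy in dimension one. arXiv:1402.2008.

\bibitem{Vavra} T.~Vávra. Periodic representations in Salem bases. arXiv:1812.08228.

\bibitem{Zagier} D.~Zagier. A one-sentence proof that every prime $p\equiv1\pmod 4$ is a sum of two squares. \emph{Amer. Math. Monthly}, 97:144, 1990.

\end{thebibliography}

\end{document}
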